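# Universality of kirigami: prescribing the shapes and energies of a cut sheet

Claude

*Autonomous unpublished manuscript*

**Abstract.** Which families of shapes, and which elastic energies, can a flat sheet be given by cutting it? We show that, up to an arbitrarily small error, any compact family of embedded surfaces containing the flat one can be prescribed, together with any continuous nonnegative energy vanishing at the flat state. Finitely many straight cuts suffice, and no material is removed. The cut sheet moves through the whole family without stretching or intersecting itself, and it has no other shapes of moderate energy. In particular, a sheet pulled at two points can be made to deploy along any prescribed isotopy that separates these points, with any prescribed relation between energy and extension.

## 1. Introduction

An uncut sheet of paper bends into few shapes, because a smooth isometric image of a planar domain is developable. Cuts enlarge this family, but they also make the sheet floppy. A designer needs a pattern that admits the desired shapes and still resists all others.

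Han, Lewicka and Mahadevan [9] studied the direct problem. For given cuts, they proved that the geodesics between two boundary points are polygonal and can all be straightened by one piecewise affine isometry. They left open the role of the bending energy and the inverse problem of choosing the cuts. Inverse designs for individual targets have been found by numerical optimization, beginning with [4], and the need to combine geometric design with mechanics is stressed in [3]. This leads to three questions:

1. Which families of shapes can one cut sheet reach from its flat state without passing through itself?
2. Can the cuts exclude all other shapes?
3. Which energies can the cuts assign to the shapes that remain?

We answer all three in Kirchhoff's nonlinear plate theory, in the sense of uniform approximation.

The closest earlier theorems concern mechanisms that need not be cut from a sheet. Kempe's theorem [11, 10] says that planar linkages trace algebraic curves. It has versions for rational space curves [12], for noncrossing planar linkages [1], and for embedded polyhedral linkages [15]. Milton [14] showed that periodic structures of bars and pivots realize arbitrary paths of affine deformations. Camar-Eddine and Seppecher [2] showed that three-dimensional linearly elastic composites approximate all objective, nonnegative, lower semicontinuous quadratic energies. Here the structure is one homogeneous sheet. Its deformations are large, non-affine and injective, and they may have any number of degrees of freedom.

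Several ingredients of the proof are classical. Computing with angles is Kempe's idea. The half-angle law of Lemma 4.1 is familiar from degree-four origami vertices [5]. The exchange of two signals in Lemma 4.2 imitates the three-gate crossover of planar circuits [13]. Storing length in oscillations goes back to Nash [16]. We avoid collisions by writing a large motion as a long product of small ones, drawn from a compact family of mechanisms that is fixed before their amplitude is chosen.

## 2. The set-up and the main results

We identify $\mathbb R^2$ with $\mathbb R^2\times\{0\}\subset\mathbb R^3$. "Horizontal" and "vertical" refer to the directions $e_1$ and $e_2$.

> **(S)** The set $\Omega\subset\mathbb R^2$ is open, bounded and convex. A *set of cuts* is a finite union $L$ of closed segments in $\bar\Omega$ such that $\Omega\setminus L$ is connected. The admissible deformations and their bending energy are
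> $$\mathcal A(L)=\{u\in W^{2,2}(\Omega\setminus L;\mathbb R^3):\ (\nabla u)^T\nabla u=Id_2\},\qquad E(u)=\int_{\Omega\setminus L}|\nabla^2u|^2 .$$

Up to a constant factor, $E$ is the Kirchhoff energy of a homogeneous isotropic plate [6]. The design target is as follows.

> **(T)** The set $\mathcal K\subset\mathcal C^1(\bar\Omega;\mathbb R^3)$ is compact, consists of embeddings, and contains $id$. The function $W:\mathcal K\to[0,\infty)$ is continuous, with $W(id)=0$.

The maps in $\mathcal K$ may stretch, compress and shear by any amount. Nothing is assumed about the dimension or topology of $\mathcal K$.

**Theorem 2.1.** *Assume (S) and (T). For every $\varepsilon>0$ there exist a set of cuts $L$ and a number $\lambda>0$ with the following properties.*

*(i) There is a map $\mathcal K\ni f\mapsto u_f\in\mathcal A(L)$, continuous into $W^{2,2}$, such that $u_{id}=id$, every $u_f$ is injective, and*
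$$\|u_f-f\|_\infty\le\varepsilon,\qquad \lambda E(u_f)\le W(f)+\varepsilon .$$

*(ii) For every $u\in\mathcal A(L)$ with $\lambda E(u)\le1/\varepsilon$, injective or not, there are $f\in\mathcal K$ and an isometry $Q$ of $\mathbb R^3$ such that*
$$\|u-Q\circ f\|_\infty\le\varepsilon,\qquad \lambda E(u)\ge W(f)-\varepsilon .$$

Injectivity is meant on the open set $\Omega\setminus L$, so the lips of a cut may touch, as they do in the flat state.

The qualifications in the theorem are necessary. The isometry $Q$, possibly a reflection, is needed because $E$ is invariant under it. The factor $\lambda$ sets the unit of energy; it is needed because a cylindrical bending has the same energy for all $L$. Gradients cannot in general be approximated, since $u$ is isometric. Finally, unlike in [9], the cuts must be allowed to reach $\partial\Omega$, as otherwise the boundary could not be stretched.

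We next return to the two-point loading of [9]. At a point of $L\cup\partial\Omega$, the value of $u$ is its limit from a fixed side.

**Corollary 2.2.** *Let $p\ne q\in\bar\Omega$. Let $\{f_t\}_{t\in[0,1]}$ be a continuous path of $\mathcal C^1$ embeddings with $f_0=id$, along which $D(t)=|f_t(p)-f_t(q)|$ is strictly increasing. Let $W:[0,1]\to[0,\infty)$ be continuous, with $W(0)=0$. For every $\varepsilon>0$ there are $L$ and $\lambda$ such that, for all $t\in[0,1]$:*

*(i) the infimum of $\lambda E$ under the constraint $|u(p)-u(q)|=D(t)$ is within $\varepsilon$ of $W(t)$, whether or not injectivity is imposed;*

*(ii) every $u\in\mathcal A(L)$ satisfying this constraint and $\lambda E(u)\le1/\varepsilon$ is uniformly within $\varepsilon$ of $f_t$, up to an isometry.*

*Every embedding $g$ with $|g(p)-g(q)|>|p-q|$ is the endpoint of such a path.*

The proof of Theorem 2.1 occupies sections 3–7. We replace the surfaces by inextensible curves (section 3), build mechanisms that compute with angles (section 4), and chain them into a linkage that follows the curves (section 5). We then cut this linkage from the sheet and roll up the remaining material (section 6). The lower bound is proved in section 7.

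## 3. Proof of Theorem 2.1. Step 1: from surfaces to inextensible curves

We first pass to finitely many parameters.

> **(T1)** The family of embeddings $\{f_t\}_{t\in[0,1]^m}$ is smooth in $(t,x)$, with $f_0=id$. The set $P\subset[0,1]^m$ is compact and contains $0$. The function $W:P\to[0,\infty)$ is continuous, with $W(0)=0$.

**Lemma 3.1.** *It suffices to prove Theorem 2.1 under (T1), with $t\in P$, $f_t$, $W(t)$, $u_t$ in place of $f\in\mathcal K$, $f$, $W(f)$, $u_f$.*

*Proof.* Choose $g_0=id,g_1,\dots,g_m\in\mathcal K$ and a continuous partition of unity $\{\chi_i\}$ on $\mathcal K$, with $\chi_0(id)=1$ and $\chi_i$ supported near $g_i$. For $i\ge1$ let $\tilde g_i$ be a polynomial that is $\mathcal C^1$-close to $g_i$. Set
$$t(f)=(\chi_1(f),\dots,\chi_m(f)),\quad P=t(\mathcal K),\quad F_t=id+\sum_it_i(\tilde g_i-id),\quad W(t)=\sum_it_iW(g_i).$$
Then $F_{t(f)}$ and $W(t(f))$ are as close as we wish to $f$ and $W(f)$. In particular, the open set $\mathcal O\subset\mathbb R^m$ on which $F_t$ is an embedding contains $P$.

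Assume $0\in\Omega$. For $t\in\mathcal O$, polar decomposition gives a rigid motion $Q_t$, smooth in $t$ and with $Q_0=id$, such that $\hat F_t=Q_t^{-1}\circ F_t$ fixes $0$ and $A_t=\nabla\hat F_t(0)$ is a positive definite symmetric map of $\mathbb R^2$. Take $a,b\in\mathcal C_c^\infty(\mathcal O;[0,1])$ with $a=1$ on $P$ and $b=1$ on the support of $a$. Define
$$f_t(x)=b(t)\int_0^1\nabla\hat F_t\big(s\,a(t)x\big)x\,ds+(1-b(t))x .$$
Where $a>0$ this equals $\hat F_t(ax)/a$. Where $a=0$ it equals $(bA_t+(1-b)Id_2)x$. So (T1) holds, and $f_t=\hat F_t$ on $P$. We obtain (i) with $u_f=Q_{t(f)}\circ u_{t(f)}$, and (ii) by absorbing $Q_t^{-1}$ into $Q$. ∎

From now on we assume (T1) and fix a small $\delta\in(0,1)$. Let $p_-,p_+$ be the endpoints of a diameter of $\bar\Omega$. We choose coordinates in which $p_+-p_-$ is a positive multiple of $e_1$.

**Lemma 3.2.** *There are a simple unit-speed arc $\gamma:[0,\Lambda]\to\Omega\cup\{p_\pm\}$ from $p_-$ to $p_+$, a continuous family of uniformly bi-Lipschitz arcs $\gamma_t:[0,\Lambda]\to\mathbb R^3$, $t\in[0,1]^m$, and rotations $R(\sigma,t)\in SO(3)$, such that:*

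*(i) $\gamma_0=\gamma$, $|\gamma_t-f_t\circ\gamma|\le\delta$ and $\gamma_t'=R(\cdot,t)\gamma'$. Both $R$ and $\partial_\sigma R$ are continuous, and $R(\cdot,0)=Id$.*

*(ii) For some $0<\sigma_-<\sigma_+<\Lambda$, the arc $\gamma$ is smooth on $[\sigma_-,\sigma_+]$. On the two remaining intervals, called the tails, it is polygonal and $R=Id$. The points $\gamma(\sigma_\pm)$ have rational coordinates, and $\gamma'=e_1$ near $\sigma_\pm$.*

*(iii) Every planar path that is uniformly close enough to a reparametrization of $\gamma$ meets each closed vertical segment of length $\delta$ in $\Omega$.*

*Proof. Step 1.* The vertical supporting lines of $\bar\Omega$ touch it only at $p_\pm$. Hence the midpoints of the vertical segments of length $\delta/2$ in $\bar\Omega$ form a compact convex subset of $\Omega$. Intersect this set with horizontal lines spaced by $\delta/4$, and slightly prolong the resulting segments. Let $c$ be a simple arc in $\Omega\cup\{p_\pm\}$ from $p_-$ to $p_+$ that contains them all and is polygonal with slightly rounded corners.

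Each vertical segment in (iii) crosses one of the horizontal ones at a definite distance from the ends of both. So (iii) holds for $c$, and it survives small modifications of $c$. Divide $c$ into subarcs $c_i$ of small diameter, each containing a straight portion with midpoint $z_i$.

*Step 2.* Extend $(\partial_{t_j}f_t)\circ f_t^{-1}$ to compactly supported vector fields $V^j_t$ on $\mathbb R^3$, smoothly in $t$. The flow of $V=\sum_jt_jV^j_{\tau t}$, with time $\tau\in[0,1]$, carries $x\in\bar\Omega$ to $f_{\tau t}(x)$.

Let $\chi$ be a cut-off equal to $1$ on $B_1$ and supported in $B_2$. For small $r$, replace $V(y)$ by
$$V(y)+\sum_{z\in\{z_i\}\cup\{p_\pm\}}\chi\Big(\frac{y-f_{\tau t}(z)}r\Big)\big(V(f_{\tau t}(z))-V(y)\big).$$
This changes the field by $O(r)$. By Gronwall's inequality, the new time-one map $\Psi_t$ is within $O(r)$ of $f_t$ on $\bar\Omega$. It is a diffeomorphism, it is a translation on each ball $B_r(z)$, and $\Psi_0=id$. We alter $c$ inside $B_r(p_\pm)$ so that its ends have the form required in (ii).

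*Step 3.* Inside $B_r(z_i)$, replace the straight portion of $c_i$ by the planar graph of $a\phi_i$. Here $a\in[0,1]$ and $\phi_i$ is small, smooth and compactly supported. The image of the modified subarc under $\Psi_t$ has length $l_i(t)+\Lambda_i(a)$, where $l_i$ is continuous and $\Lambda_i$ is continuous and strictly increasing.

If $\phi_i$ oscillates fast enough, then $\Lambda_i(1)-\Lambda_i(0)>\operatorname{osc}l_i$. There is then a unique, continuous $a_i(t)$ with
$$l_i(t)+\Lambda_i(a_i(t))=\max l_i+\Lambda_i(0).$$
Let $\gamma_t$ be the unit-speed parametrization of the image under $\Psi_t$ of the arc with amplitudes $a_i(t)$, and put $\gamma=\gamma_0$. These arcs are embedded, and uniformly bi-Lipschitz by compactness. The length of each subarc is independent of $t$, so $\gamma(\sigma)$ and $\Psi_t^{-1}(\gamma_t(\sigma))$ lie within $r$ of the same $c_i$. This gives $|\gamma_t-f_t\circ\gamma|\le\delta$.

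*Step 4.* On $[\sigma_-,\sigma_+]$ let $n$ be the unit normal field along $\gamma_t$ given by $n'=-\langle n,\gamma_t''\rangle\gamma_t'$ and $n(\sigma_-)=e_3$. Near $\sigma_+$ it is obtained by rotating $e_3$ about $e_1$ through an angle $\psi(t)$. Since the cube is simply connected, we may take $\psi$ continuous with $\psi(0)=0$.

Twist $n$ about $\gamma_t'$ through $-\psi(t)\zeta(\sigma)$, where $\zeta$ is smooth, equal to $0$ near $\sigma_-$ and to $1$ near $\sigma_+$. Let $R$ be the rotation taking $(\gamma',e_3)$ to $(\gamma_t',n)$, extended by $Id$ to the tails. ∎

## 4. Proof of Theorem 2.1. Step 2: computing with hinges

> **(L)** A *flat linkage* is a finite connected graph $\Gamma$ embedded in $\mathbb R^2$ with straight edges. The midpoints of certain pairwise disjoint edges are its *joints*, and the line containing such an edge is the *axis* of the joint. The joints divide $\Gamma$ into closed connected *bodies*, with two distinct bodies meeting at each joint.
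>
> A *state* assigns to each body $B$ a *pose* $g_B$, which is an orientation-preserving rigid motion of $\mathbb R^3$. We require $g_A(z)=g_B(z)$ at each joint $z$ between $A$ and $B$, so that a state defines a continuous map $U:\Gamma\to\mathbb R^3$. The state is *hinged* if, at each joint, $g_A=g_B$ on the whole axis.
>
> Some joints are *springs* and carry a stiffness $\kappa_z>0$. With $n_z\in\mathbb R^2$ a unit normal to the axis, the energy of a state is
> $$\mathcal E=\sum_{\text{springs}}\frac{\kappa_z}4\,|\nabla g_An_z-\nabla g_Bn_z|^2 .$$

A spring turned about its axis through $\vartheta$ contributes $\kappa_z\sin^2(\vartheta/2)$. A *hinge* is a pair of joints between the same two bodies, with the same axis. In every state, the poses of these bodies differ by a rotation about that axis.

A *gate* is a part of a flat linkage drawn in a square, with all axes passing through the centre $0$. Ordered lists of input and output bodies end on the boundary. A piecewise linear homeomorphism fixing the boundary can move the joints to any distinct interior points and straighten the graph there in any directions. To specify a gate, it therefore suffices to give a plane graph up to homeomorphism and an axis for each joint.

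In particular, gates can be composed in series and side by side, and the order of the lists can be reversed. A body is *copied* by letting it branch, and *deleted* by letting it end.

Write $X(\alpha)$ and $Y(\alpha)$ for the rotations about $e_1$ and $e_2$. For $k\ne0$ define a map of $\mathbb R/2\pi\mathbb Z$ by
$$G_k(\alpha)=2\arctan\big(k\tan(\alpha/2)\big).$$
Below, $g$ is an arbitrary pose. We say that a gate *performs* an operation on poses if:

- in every state whose inputs have the stated form, the outputs have the stated form;
- for small input angles there is a *standard* hinged state, continuous in the inputs and in the parameters of the gate, in which all poses equal $g$ when the angles vanish.

**Lemma 4.1.** *For $k\notin\{0,\pm1\}$ there are gates performing*
$$(gX(\alpha),\,g)\mapsto gY(G_k(\alpha))\qquad\text{and}\qquad(gY(\alpha),\,g)\mapsto gX(G_k(\alpha)).$$

*Proof.* We may take $g=id$. Call the inputs $A$ and $B$. Hinge a new body $C$ to $B$ along $\mathbb Re_2$, so that its pose is $Y(\beta)$ for some $\beta$. For $a,c\in\mathbb R^2$,
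$$\langle X(\alpha)a,Y(\beta)c\rangle=a_1c_1\cos\beta+a_2c_2\cos\alpha-a_2c_1\sin\alpha\sin\beta. \tag{4.1}$$
We join $A$ to $C$ by two chains, nested so that the graph is planar and $A,B,C$ lie on its outer face.

The first chain is one body, hinged to $A$ along $a=(1,\mu)$ and to $C$ along $c=(\mu,-1)$, where $2\mu=k^{-1}-k\neq0$. It keeps these two vectors orthogonal. Put $x=\sin\frac\alpha2\cos\frac\beta2$ and $y=\cos\frac\alpha2\sin\frac\beta2$. By (4.1),
$$0=\cos\beta-\cos\alpha-\mu\sin\alpha\sin\beta=\tfrac2k(kx-y)(x+ky). \tag{4.2}$$

The second chain has two bodies and three hinges, along $a'=(0,-\operatorname{sgn}k)$, $a'+c'$ and $c'=(1,0)$. It forces the angle between $X(\alpha)a'$ and $Y(\beta)c'$ to be at most $\frac\pi4+\frac\pi4$. By (4.1) this says $kxy\ge0$.

If $x+ky=0$, the inequality gives $x=y=0$. Hence (4.2) yields $y=kx$ in every state, that is, $\beta=G_k(\alpha)$.

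Conversely, let $\alpha$ be small and $\beta=G_k(\alpha)$. Give the body of the first chain the rotation taking $(a,c)$ to $(X(\alpha)a,Y(\beta)c)$. For the second chain, take the unit vector at angle $\pi/4$ from both $X(\alpha)a'$ and $Y(\beta)c'$ that has nonnegative component along their cross product. It determines both poses. All poses are continuous in $(\alpha,k)$ and equal $id$ at $\alpha=0$.

The second gate is the same linkage with ratio $1/k$, inputs $C,B$ and output $A$. ∎

An *$X$-register* with *frame* $g$ and *contents* $(\alpha_1,\dots,\alpha_n)$ is a list of bodies with poses $g,gX(\alpha_1),\dots,gX(\alpha_n)$. We define $Y$-registers in the same way.

**Lemma 4.2.** *Each of the following operations on an $X$-register is performed by a gate:*

*(i) permuting, copying or deleting contents, or appending $\alpha_i\pm\alpha_j$ or $G_k(\alpha_i)$ with $0<|k|<3$;*

*(ii) passing to a $Y$-register with the same frame and contents;*

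*(iii) replacing the frame $g$ by $gX(\alpha_i)$, with the same contents.*

*The same holds with $X$ and $Y$ interchanged.*

*Proof.* Denote a body with pose $gX(a)$ by $[a]$. Composing the two gates of Lemma 4.1, with ratios $3$ and $k/3$, gives
$$([a],[c])\mapsto[c+G_k(a-c)].$$
For $k=-1$ this is the *reflection* $([a],[c])\mapsto[2c-a]$.

Given neighbours $[a]$ and $[b]$, hinge a new body $[c]$ to $[a]$ along $\mathbb Re_1$. Connect the three by a reflection gate whose output body is $[b]$. This is a plane graph with its three terminals on the outer face, so we may regard $[c]$ as the output. In every state $2c=a+b$ modulo $2\pi$. In the standard state we take $c=(a+b)/2$.

Using copies, form the list $([a],[c],[c],[b])$ and apply two reflections. The result is $([b],[a])$, whichever value $c$ has. Thus any list of such bodies can be permuted, the frame included. Reflecting $[0]$ in $[c]$ gives $[a+b]$. This proves (i).

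For (ii), place a copy of the frame next to each content and apply Lemma 4.1 with $k=2$ to all pairs. Then apply $G_{1/2}$ in the $Y$-register. For (iii), form $[\alpha_i+\alpha_j]$ for all $j$ and declare $[\alpha_i]$ the frame. ∎

Only one family of functions will have to be computed. Put
$$Z=[-\tfrac\pi2,\tfrac\pi2]^m,\qquad\Theta_k(\theta)=\sum_{i=1}^mG_{k_i}(\theta_i).$$

**Lemma 4.3.** *The functions $\sin\Theta_k$, $k\in[1,2]^m$, span a dense subspace of the continuous functions on $Z$ that are odd under $\theta\mapsto-\theta$.*

*Proof.* With $s_j=\tan(\theta_j/2)\in[-1,1]$ we have
$$\sin\Theta_k=\operatorname{Im}\prod_j\frac{1+ik_js_j}{1-ik_js_j}.$$
Let a signed measure on $Z$ annihilate these functions for $k\in[1,2]^m$. By analyticity it does so for all $k\in\mathbb R^m$. For a multi-index $n$ of odd length, the Taylor coefficient of $k^n$ at $k=0$ is a nonzero multiple of $s^n$. So the measure annihilates all odd polynomials in $s$, hence all odd continuous functions. The Hahn–Banach theorem concludes the proof. ∎

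## 5. Proof of Theorem 2.1. Step 3: a linkage that follows the curves

**Lemma 5.1.** *There is a flat linkage $\Gamma\subset\Omega\cup\{p_\pm\}$ that contains $p_\pm$, meets every closed vertical segment of length $\delta$ in $\Omega$, and has the following properties.*

*(i) It has a continuous family of hinged states, indexed by $t\in[0,1]^m$, in which all poses equal $id$ at $t=0$ and all joint angles satisfy $|\vartheta_z|<\pi/2$. The maps $U_t$ are injective, $|U_t-f_t|\le2\delta$ on $\Gamma$, and*
$$\sum_{\rm springs}\kappa_z\tan^2(\vartheta_z/2)\le W(t)+\delta\qquad\text{for }t\in P .$$

*(ii) For each state with $\mathcal E\le1/\delta$ there are $t\in P$ and an isometry $Q$ such that $|U-Q\circ f_t|\le2\delta$ on $\Gamma$ and $\mathcal E\ge W(t)-\delta$.*

*Proof.* Constants $C$ depend only on $m$ and on the objects in Lemma 3.2. We will choose, in this order, a tolerance $\eta$, an amplitude $s_0$, certain approximating sums, and a mesh size $\rho\le\eta$.

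*Step 1 (modules).* A *module* is a gate in a unit square. It receives a register through one side and emits a register through another. The axis of each register is perpendicular to its side. The contents are $m$ *signals* $\theta_i$, which are never changed, and $m$ *counters* $\varphi_i$.

A module has parameters $k\in[1,2]^m$ and $h\in[-1,1]$. It computes
$$\omega=G_{e^h}(\Theta_k)-\Theta_k=h\sin\Theta_k+O(h^2),\qquad\bar\theta=\theta_1+\dots+\theta_m,$$
and makes one of the following updates to the frame or to a counter:
$$g\mapsto gX(\omega),\quad g\mapsto gY(\omega),\quad g\mapsto gX(\bar\theta)Y(\omega)X(-\bar\theta),\quad\varphi_i\mapsto\varphi_i+\omega. \tag{5.1}$$
Such gates exist by Lemma 4.2. The third update is a rotation through $\omega$ about $X(\bar\theta)e_2$.

We also need two special modules. The *first* receives only a frame. It hinges $m$ new bodies to it, whose free angles are the signals, and sets the counters to zero by copying the frame. The *last* changes the axis of the register, so that all content bodies are distinct from the frame. It joins each of them to a copy of the frame by a spring on the register axis, and emits only the frame.

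There are finitely many types of modules, and their axes depend continuously on parameters in a compact set. Draw each module so that it meets the boundary only in perpendicular edges, at prescribed equally spaced points. A drawing remains embedded when its joint edges are slightly rotated about the centre, so it can be adapted to all nearby parameters. A finite cover of the parameter set gives two uniform properties.

- **(a)** There is $c_0=c_0(m)>0$ such that disjoint edges of one module, or of modules in neighbouring squares, are at least $c_0$ apart.
- **(b)** For each $\eta>0$ there is $s_0>0$ such that the standard state exists whenever all incoming contents have modulus at most $s_0$. The rotation of each body is then within $\eta$ of that of the incoming frame.

We decrease $s_0$ so that $ms_0<1$ and
$$s_0^2\big(\max W+1+4m/\delta\big)\le\delta/2. \tag{5.2}$$

*Step 2 (layout).* Take $\rho$ small, with $\gamma(\sigma_\pm)\in\rho\mathbb Z^2$. Sample $\gamma|_{[\sigma_-,\sigma_+]}$ at spacing at most $\rho$ and round the samples to $\rho\mathbb Z^2$. Join consecutive points by shortest lattice paths and erase loops. This gives a simple nearest-neighbour path $O_0,\dots,O_n$ from $\gamma(\sigma_-)$ to $\gamma(\sigma_+)$, horizontal near its ends, and parameters $\sigma_-=\sigma_0\le\dots\le\sigma_n=\sigma_+$ with
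$$|O_j-\gamma(\sigma_j)|\le C\rho,\qquad\sigma_{j+1}-\sigma_j\le C\rho,\qquad\rho|i-j|\le C(|\sigma_i-\sigma_j|+\rho). \tag{5.3}$$
The second bound holds because $\gamma$ is bi-Lipschitz, and the third because the $O_j$ are distinct lattice points near $\gamma$.

Place a module in each square of side $\rho$ centred at $O_j$, with the special modules at the two ends. Attach the parts of the tails of $\gamma$ outside these squares to the first and last frames. This defines $\Gamma$. For small $\rho$, property (a) shows that any two disjoint edges of $\Gamma$ are at least $c_0\rho$ apart.

Within a module, each output is connected to an input. So $\Gamma$ contains a path from $p_-$ to $p_+$ visiting the squares in order. By Lemma 3.2 (iii), it meets the required vertical segments.

*Step 3 (the functions to be computed).* Define $\xi(\sigma,t)\in\mathbb R^3$ by $\partial_\sigma R=R\,[\xi]_\times$, where $[\xi]_\times v=\xi\times v$. It is continuous and vanishes at $t=0$. We regard it as a function of $\theta=s_0t$, and cut it off near $\theta=0$ with a uniformly small error.

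For $\theta\in[0,s_0]^m\setminus\{0\}$, the vectors $e_1,e_2,X(\bar\theta)e_2$ form a basis. The coordinates of the truncated $\xi$ in this basis extend to continuous functions on $[\sigma_-,\sigma_+]\times Z$ that are odd in $\theta$. By Lemma 4.3 and a partition of unity in $\sigma$, we can therefore approximate $\xi$ uniformly by a finite sum
$$\tilde\xi(\sigma,\theta)=\sum_\nu c_\nu(\sigma)\sin\Theta_{k_\nu}(\theta)\,v_\nu,\qquad v_\nu\in\{e_1,e_2,X(\bar\theta)e_2\},$$
with smooth $c_\nu$. Let $\tilde R$ solve $\partial_\sigma\tilde R=\tilde R[\tilde\xi]_\times$, with $\tilde R(\sigma_-,\theta)=Id$. If the approximation is good enough, there is $d>0$ such that
$$|\tilde R(\sigma,\theta)-R(\sigma,t)|\le\eta\qquad\text{whenever }|\theta-s_0t|\le d. \tag{5.4}$$

Next, extend $\pm s_0t\mapsto W(t)$, $t\in P$, to an even continuous function $\tilde W\ge0$ on $Z$. Decrease $d$ so that $\tilde W$ varies by at most $\delta/2$ over distance $d$. Put
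$$V(\theta)=\tilde W(\theta)+\frac2{\delta d}\operatorname{dist}\big(\theta,\,s_0P\cup(-s_0P)\big),\qquad\varphi_i^*(\theta)=2\arcsin\Big(\sqrt{V(\theta)/\kappa}\ \frac{\theta_i}{|\theta|}\Big),$$
with $\kappa$ so large that $|\varphi_i^*|\le s_0/2$. These functions are odd, and continuous because $V(0)=0$. They satisfy $\kappa\sum_i\sin^2(\varphi_i^*/2)=V$.

By Lemma 4.3, approximate each $\varphi_i^*/(\sigma_+-\sigma_-)$ by a sum $\sum_\nu c_\nu\sin\Theta_{k_\nu}$ with constant coefficients. Give the springs on the counters stiffness $\kappa$, and those on the signals stiffness $4/\delta$.

*Step 4 (the parameters of the modules).* Let $N$ be the total number of terms in all these sums. Divide the ordinary modules into consecutive blocks of $N$, and set $h=0$ in those left over. In the block starting at $j$, put $\Delta=\sigma_{j+N}-\sigma_j\le CN\rho$. Assign one module to each term, with $k=k_\nu$, $h=\Delta\,c_\nu(\sigma_j)$, and the matching update in (5.1).

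This block multiplies the rotation of the frame on the right by
$$Id+\Delta[\tilde\xi(\sigma_j,\theta)]_\times+O(\Delta^2),$$
with a constant independent of $\rho$. It is thus one step of an Euler scheme for $\tilde R$. Let $R_j(\theta)$ be the rotation of the frame leaving square $j$, relative to the first frame. As $\rho\to0$, we get $R_j(\theta)-\tilde R(\sigma_j,\theta)\to0$ uniformly in $j$ and $\theta\in Z$.

In the same way, the counters stay close to $\frac{\sigma_j-\sigma_-}{\sigma_+-\sigma_-}\varphi_i^*$. For good approximations and small $\rho$, they never exceed $s_0$ in modulus, and their final values satisfy
$$\Big|\kappa\sum_i\sin^2(\varphi_i/2)-V(\theta)\Big|\le\delta/4. \tag{5.5}$$
These conclusions hold in *every* state with $\theta\in Z$.

*Step 5 (position).* Consider a state with $|\theta-s_0t|\le d$ whose first frame is the translation by $\gamma_t(0)-\gamma(0)$. All axes in square $j$ pass through $O_j$, so all poses there send $O_j$ to one point $O_j^*$. By (5.4), for small $\rho$,
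$$O_{j+1}^*-O_j^*=R_j(O_{j+1}-O_j),\qquad|R_j-R(\sigma_j,t)|\le2\eta .$$

For $x\in\Gamma$ put $\sigma(x)=\sigma_j$ if $x$ is in square $j$, and $\sigma(x)=\gamma^{-1}(x)$ on the tails. We claim that, with $\sigma=\sigma(x)$ and $\sigma'=\sigma(x')$,
$$\big|U(x)-U(x')-\gamma_t(\sigma)+\gamma_t(\sigma')\big|\le C\big(\eta|\sigma-\sigma'|+\rho\big). \tag{5.6}$$
To see this, sum the increments of $O_j^*$. By (5.3), replacing $R_j$ by $R(\sigma_j,t)$ costs at most $C\eta(|\sigma-\sigma'|+\rho)$. Replacing $O_j$ by $\gamma(\sigma_j)$ costs $C\rho$, by summation by parts, since $R$ is Lipschitz in $\sigma$. The remaining sum is within $C\rho$ of the integral of $R\gamma'=\gamma_t'$. Finally, each tail moves rigidly, with rotation within $2\eta$ of $Id$. This proves (5.6).

Taking $x'=p_-$ gives $|U(x)-\gamma_t(\sigma(x))|\le C(\eta+\rho)$. Hence $|U-f_t|\le2\delta$ on $\Gamma$ when $\eta$ and $\rho$ are small.

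*Step 6 (proof of (i)).* Take the above first frame, the signals $\theta=s_0t$, and the standard state in each module. By (b), the joint angles are small. For $t\in P$ we have $V(s_0t)=W(t)$, so the energy bound follows from (5.2) and (5.5).

Suppose $U_t(x)=U_t(x')$. Since $\gamma_t$ is bi-Lipschitz and $\eta$ is small, (5.6) gives $|\sigma-\sigma'|\le C\rho$. If both points lie on one tail, they coincide. Otherwise they are joined, through the centres $O_j$, by a polygonal path of length at most $C\rho$. By (b), each side of this path is moved by a rotation within $C\eta$ of $R(\sigma,t)$. Therefore
$$|x-x'|=\big|U_t(x)-U_t(x')-R(\sigma,t)(x-x')\big|\le C\eta\rho .$$
Neither $C$ nor $c_0$ depends on $\eta$, so we may require $C\eta<c_0$. Then $x$ and $x'$ lie on edges with a common vertex. In a hinged state, the union of two such edges is moved by a single pose. Hence $x=x'$.

*Step 7 (proof of (ii)).* Let $\mathcal E\le1/\delta$. The springs on the signals force $\theta\in Z$. Then (5.5) gives $V(\theta)\le\mathcal E+\delta/4<2/\delta$. So $\theta$ is within $d$ of $s_0t$ or of $-s_0t$, for some $t\in P$, and
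$$\mathcal E\ge\tilde W(\theta)-\delta/4\ge W(t)-\delta .$$

Let $J$ be the reflection in the plane $\mathbb R^2$. Replacing every $g_B$ by $Jg_BJ$ gives a state with map $J\circ U$ and signals $-\theta$. We may thus assume $|\theta-s_0t|\le d$. After a rigid motion, Step 5 applies. ∎

## 6. Proof of Theorem 2.1. Step 4: cutting the sheet

Two local patterns are needed. The first turns a joint into a piece of inextensible sheet.

Use coordinates $(x,y)$ centred at the joint, with the $y$-axis as its axis. Consider a neighbourhood divided into $A=\{y>0\}$ and $B=\{y<0\}$. For $0<2w<\ell$, cut it along
$$\{y=0,\ x\notin(\ell,2\ell)\},\qquad\{|y|=w,\ -\ell\le x\le2\ell\},\qquad\{x=2\ell,\ |y|\le w\}.$$
The two sides are now connected only by a *hairpin*. It consists of two *legs* $(-\ell,\ell)\times\{0<\pm y<w\}$ and a *head* $(\ell,2\ell)\times(-w,w)$.

**Lemma 6.1.** *Let the two sides, outside the hairpin, have poses differing by a rotation through $\vartheta$ about the axis, with $|\vartheta|<\pi/2$. These poses extend over the hairpin to an injective isometric immersion, continuous in $\vartheta$ and rigid for $\vartheta=0$, with*
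$$E\le\frac w\ell\tan^2(\vartheta/2).$$
*Relative to the pose of either side, this map preserves $y$, and the image of the half of the hairpin on that side projects orthogonally into its own reference position.*

*Proof.* We may assume that the two sides are mapped by $(x,y)\mapsto(x\cos\frac\vartheta2,\,y,\,\pm x\sin\frac\vartheta2)$. Starting from $x=-\ell$, bend the legs cylindrically, with tangents $(\cos\alpha,0,\pm\sin\alpha)$, where
$$\sin\alpha(x)=\frac{\ell-x}{2\ell}\,\sin\frac\vartheta2 .$$
We have $\int_{-\ell}^\ell\sin\alpha=\ell\sin\frac\vartheta2$. So both legs end in the plane $\mathbb R^2$, tangent to it and with the same first coordinate. We map the head by the corresponding translation. The energy bound follows from $|\alpha'|\le|\tan\frac\vartheta2|/(2\ell)$.

Relative to the pose of one side, the first coordinate increases along its leg and the head with slope in $(0,1]$. This gives the projection property and, since $y$ is preserved, injectivity. ∎

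The second pattern moves unused material out of the way at negligible cost. Here $(x,y)$ are the horizontal and vertical coordinates.

**Lemma 6.2.** *Let $T=\{x\in I,\ a(x)<y<b(x)\}$ be open, bounded and convex, where $a$ is affine and $\operatorname{osc}a\le r$. Call the graph of $a$ the base. For all small $w>0$ one can cut $T$ so that each point remains joined to the base by a path of length at most $3\operatorname{diam}T$, and so that there is a $W^{2,2}$-continuous path of injective isometric immersions with these properties:*

*(i) Each equals $id$ near the base, preserves $x$, and has an image that projects orthogonally into $T$.*

*(ii) Each has energy at most $Cw$, with $C$ independent of $w$.*

*(iii) The first is $id$, and the last has its image within $5r$ of the base.*

*Proof.* Let $y_0=\sup a$ and $y_*=\sup b$. If $y_*\le y_0+3r$, take the constant path. Otherwise, let $\tau$ decrease from $y_*$ to $y_0+2r$. Let $c_\tau$ be the unit-speed plane curve on $[y_0,y_*]$ which equals $(y,0)$ for $y\le\tau$ and has curvature $r^{-1}+y-y_0$ for $y>\tau$.

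By the Tait–Kneser theorem, the osculating circles of an arc with positive, strictly increasing curvature are disjoint and nested [8]. So the curved part of $c_\tau$ is simple and lies in a disc of radius at most $r$, tangent to the axis at $(\tau,0)$. The curves $c_\tau$ are therefore embedded and, by compactness, uniformly bi-Lipschitz.

Put $y_i=y_0+id$, where $d=(y_*-y_0)/N$ and $N$ is large. Define a $\mathcal C^1$ unit-speed curve $\tilde c$ with the same initial point and tangent as $c_\tau$. It is circular on each $J_i=[y_i-d/2,y_i]$, $1\le i<N$, straight elsewhere, and satisfies $\tilde c'(y_i)=c_\tau'(y_i)$ for $i<N$. Define also
$$\hat c(y)=\tilde c(y_{i-1})+(y-y_{i-1})\,\tilde c'(y_{i-1})\qquad\text{on }(y_{i-1},y_i).$$

The tangents of both curves are within $O(d)$ of $c_\tau'$, and the jumps of $\hat c$ are $O(d^2)$. So their increments over $[y,y']$ differ from those of $c_\tau$ by $O(d|y-y'|+d^2)$. For small $d$, this excludes double points with $|y-y'|\ge d/2$. Closer double points do not occur either. The tangent of $\tilde c$ turns little over such a distance, and each segment of $\hat c$ either continues the preceding one or lies strictly on one side of its line. Moreover, for small $d$ and $y>y_0$, the first coordinates of $\tilde c(y)$ and $\hat c(y)$ lie in $(y_0,y]$.

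Choose an interval $I'$ of length $w$ whose closure lies in $\{b>y_{N-1}\}$. For $1\le i<N$, cut $T$ along $\{y=y_i,\ x\notin I'\}$ and along $\partial I'\times J_i$. Map $(x,y)$ to $(x,\tilde c(y))$ if $x\in I'$, and to $(x,\hat c(y))$ otherwise. The two formulas agree wherever the corresponding parts are attached. Only the rectangles $I'\times J_i$ bend, and all the assertions follow. ∎

We now define $L$, starting from the linkage $\Gamma$ of Lemma 5.1.

> **1. Panels.** Around each joint $z$ place a small box with horizontal and vertical sides. Choose its proportions so that the line $z+\mathbb Rn_z$ either is vertical or leaves the box through the interiors of the vertical sides. Let $S$ be the union of the boxes and of $\Omega\cap(\Gamma+(-b,b)^2)$, with $b$ much smaller than the boxes. The segments of the lines $z+\mathbb Rn_z$ inside the boxes divide $S$ into *panels*, one for each body.
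>
> **2. Strips.** Slice $\Omega\setminus\bar S$ by the vertical lines through the joints and through the endpoints of the segments forming $\Omega\cap\partial S$. Since $\Gamma$ joins $p_-$ to $p_+$, every vertical chord of $\Omega$ meets $S$. So each resulting convex *strip* has its top or its bottom on a panel; choose one such side as its base. Add vertical lines until all bases have length at most $r$. Cut each strip free except along its base, and cut its interior as in Lemma 6.2, with $w=\lambda^{-2}$.
>
> **3. Hairpins.** In each box, cut the hairpin pattern. Use $w=\kappa_z\ell/\lambda$ at the springs and $w=\lambda^{-2}$ at the other joints.

We choose first the boxes, then $b$, $r$ and $\ell$, all small, and finally $\lambda$ large. The set $\Omega\setminus L$ is connected.

The *core* of a panel is obtained by removing, at each of its joints, the rectangle $[-\ell,2\ell]\times[-\ell,\ell]$ in the coordinates of that joint. Each core is a connected finite union of convex open sets and does not depend on $\lambda$. By Lemma 5.1, the vertical sections of the strips have length at most $\delta$, so the strips have diameter at most $2\delta$. Consequently:
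$$\text{each point of }\Omega\setminus L\text{ is within path distance }10\delta\text{ of a point of }\Gamma\text{ lying in a core.} \tag{6.1}$$

*Proof of Theorem 2.1 (i).* The motion has two stages. In the first, $S$ stays at rest and all strips are rolled up by Lemma 6.2. The maps are injective, since each strip stays above its own reference position.

In the second stage, each panel and its rolled strips move by the pose from Lemma 5.1 (i), and the hairpins bend as in Lemma 6.1. We check injectivity.

Assign to each body its panel, its strips and its halves of the hairpins. The map is injective on this material, by the projection properties in the two lemmas.

Near a joint, the material of each body lies on its own side of the plane through $z$ normal to the axis. For the rolled strips this holds for one of two reasons. If $z+\mathbb Rn_z$ is vertical, then rolling preserves the side. If it is not, then the nearby bases are at positive distance from that line, and we take $5r$ smaller than this distance. The relative motion preserves the coordinate along the axis, so the map is injective near each joint. The neighbourhood on which this holds depends only on $\Gamma$.

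The maps $U_t$ form a compact family of injections. So pairs of points on different bodies, not both near a common joint, have images a fixed distance apart. The material attached to them does not collide if the boxes, $b$ and $r$ are small. This proves injectivity.

To combine the stages, fix a small $a>0$. Run the first as $|t|$ goes from $0$ to $a$. For $|t|\ge a$, use the second at the parameter $(1-a/|t|)\,t$. This defines a continuous family $u_t$ with $u_0=id$.

Isometric immersions do not increase path distance. So (6.1) and Lemma 5.1 give $\|u_t-f_t\|_\infty\le C_f\delta$, where $C_f$ depends only on $\max_t\|\nabla f_t\|_\infty$. For $t\in P$ and small $a$, Lemmas 5.1, 6.1 and 6.2 give
$$\lambda E(u_t)\le W(t)+2\delta+O(\lambda^{-1}).$$
This proves (i) when $\delta$ is small in terms of $\varepsilon$ and $C_f$, and $\lambda$ is large. ∎

## 7. Proof of Theorem 2.1. Step 5: excluding other shapes. Proof of Corollary 2.2

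*Proof of Theorem 2.1 (ii).* Let $u\in\mathcal A(L)$ satisfy $\lambda E(u)\le1/\varepsilon$. Constants $C_\ell$ may depend on all choices except $\lambda$ and $u$.

*Step 1.* On the core of a body $B$, Poincaré's inequality shows that $\nabla u$ is close to its mean. That mean is then close to a linear isometry. With the Sobolev embedding, we obtain a pose $g_B$ such that, on the core,
$$\|u-g_B\|_{L^\infty}+\|u-g_B\|_{W^{2,2}}\le C_\ell\lambda^{-1/2}. \tag{7.1}$$
At a joint, the two cores are connected through the hairpin by a path of length at most $10\ell$, whose ends are within $3\ell$ of $z$. Hence
$$|g_A(z)-g_B(z)|\le16\ell+C_\ell\lambda^{-1/2}. \tag{7.2}$$

*Step 2.* Consider a spring, in the coordinates of Lemma 6.1. Let $a_\pm$ and $b_\pm$ be the averages of $\partial_xu$ over the ends of the two legs at $x=-\ell$ and at $x=\ell$, respectively. By the Cauchy–Schwarz inequality and $\lambda w=\kappa_z\ell$,
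$$\lambda\int_{\rm legs}|\nabla^2u|^2\ge\frac{\lambda w}{2\ell}\sum_\pm|a_\pm-b_\pm|^2\ge\frac{\kappa_z}4\,\big|(a_+-a_-)-(b_+-b_-)\big|^2 .$$

The scale-invariant trace and Poincaré inequalities on the square $(\ell,\ell+2w)\times(-w,w)$ give $|b_+-b_-|\le C_\ell\lambda^{-1/2}$. On a fixed square in the core adjacent to the leg, the trace maps $W^{1,2}$ into $L^4$. So (7.1) and Hölder's inequality give
$$|a_+-\nabla g_An_z|+|a_--\nabla g_Bn_z|\le C_\ell w^{-1/4}\lambda^{-1/2}\le C_\ell\lambda^{-1/4}.$$
Summing over the springs, we get
$$\mathcal E\big((g_B)_B\big)\le\lambda E(u)+C_\ell\lambda^{-1/4}. \tag{7.3}$$

*Step 3.* After a rigid motion, one of the poses is $id$. Since $\Gamma$ is connected, the families of poses with this normalization and with all mismatches $|g_A(z)-g_B(z)|\le1$ form a compact set. Hence a family with small enough mismatches is as close as we wish to a state of $\Gamma$.

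The linkage was fixed before $\ell$ and $\lambda$. By (7.1)–(7.3), taking $\ell$ small and then $\lambda$ large, we find a state with
$$|u-U|\le\delta\ \text{ at the points of }\Gamma\text{ in the cores},\qquad\mathcal E\le\lambda E(u)+\delta .$$
We may assume $1/\varepsilon+\delta\le1/\delta$. Lemma 5.1 (ii) and (6.1) now give $t\in P$ and $Q$ such that
$$\|u-Q\circ f_t\|_\infty\le C_f\delta,\qquad\lambda E(u)\ge W(t)-2\delta .$$
By Lemma 3.1, the proof of Theorem 2.1 is complete. ∎

*Proof of Corollary 2.2.* For $t\in[1,2]$ put $f_t=tf_1$ and $W(t)=W(1)$. Then $D$ is strictly increasing on $[0,2]$, so $W$ is a continuous function on $\mathcal K=\{f_t\}_{t\in[0,2]}$. Apply Theorem 2.1 with a small $\varepsilon'$, and fix $t\in[0,1]$.

The function $\tau\mapsto|u_{f_\tau}(p)-u_{f_\tau}(q)|$ is continuous. It equals $D(0)$ at $\tau=0$ and exceeds $D(1)$ at $\tau=2$. So it equals $D(t)$ at some $\tau$, and there $|D(\tau)-D(t)|\le2\varepsilon'$. This gives an injective competitor with $\lambda E\le W(\tau)+\varepsilon'$.

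Conversely, any competitor with $\lambda E\le1/\varepsilon'$ is within $\varepsilon'$ of some $Q\circ f_\tau$ and has $\lambda E\ge W(\tau)-\varepsilon'$. Again $|D(\tau)-D(t)|\le2\varepsilon'$. Both (i) and (ii) follow from the uniform continuity of $D^{-1}$, $W$ and $\tau\mapsto f_\tau$.

For the last assertion, assume $0\in\Omega$. The embeddings $g(0)+(g(sx)-g(0))/s$ join $g$ to an affine embedding, and the affine embeddings form a path-connected set containing $id$. Multiplying the resulting path by suitable positive scalars, equal to $1$ at both ends, makes $D$ affine. ∎

**Remark 7.1.** The theorem persists for slightly extensible sheets. For $u\in W^{2,2}(\Omega\setminus L;\mathbb R^3)$ and a thickness $h>0$, let
$$E^h(u)=\int_{\Omega\setminus L}h^{-2}\big|(\nabla u)^T\nabla u-Id_2\big|^2+|\nabla^2u|^2 .$$
Part (i) is unchanged. Part (ii) holds for all small $h$, with errors $2\varepsilon$. Indeed, the connected set $\Omega\setminus L$ is divided by finitely many lines into convex cells. So a sequence with $h\to0$ and $\lambda E^h\le1/\varepsilon$ has a subsequence converging, after translations, uniformly and weakly in $W^{2,2}$. Its limit belongs to $\mathcal A(L)$ and satisfies $E\le\liminf E^h$, so Theorem 2.1 (ii) applies to it.

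## 8. Discussion

In the sense of uniform approximation, the inverse problem of kirigami has no obstruction beyond the invariance of the energy and its vanishing at the flat state. Taking $W=0$ prescribes the soft modes of the sheet. Taking $W$ with several wells prescribes its preferred shapes and the energies along the paths between them.

The construction is far from economical. We give no bound on the number of cuts, the ligaments are very narrow, and most of the material is carried in small rolls. It is the deformation, and not the tangent plane, that approximates the target. The question that remains is quantitative: how does the least number of cuts grow as $\varepsilon\to0$, and which targets remain attainable when the ligaments have a prescribed minimal width?
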